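\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Le}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rm}{\operatorname{Rm}}

\title[Inverse random medium problem]{H\"older stability for the inverse random medium scattering problem from one viewing direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a random refractive index in the three-dimensional Helmholtz equation from one realization of the far-field pattern. The index is a Gaussian field whose covariance is a pseudo-differential operator of order $-m<-7$. It need not be close to a constant, and caustics and trapped rays are allowed. The incident directions lie in a cone about one fixed direction, the observation directions lie in the opposite cone, and both cones shrink to a line as the frequency grows. For the direct problem, we expand the echo of a short pulse without using the Born series. For the inverse problem, we prove that almost surely the data determine both the realization and its micro-correlation strength with H\"older stability. No such estimate holds uniformly for deterministic media, even near the homogeneous one. The proof shows that the roughness of the medium forces the echoes to reveal the curvature of the travel time metric.
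\end{abstract}

\maketitle

\section{Introduction}

Biological tissue, the Earth's crust and many composite materials vary on very fine scales, and their refractive index is commonly modelled as a random field. Such a medium can often be probed from one side only, and it does not change during the experiment. The available data are then the waves that a single realization sends back into a narrow range of directions. Experiments in pulse-echo ultrasound indicate that these weak echoes, known as speckle, carry information on the wave speed \cite{Jaeger}. For a constant effective speed, this was analysed in a homogenization and paraxial regime in \cite{GGGM}. We ask whether the echoes determine a general three-dimensional medium, and how stably.

For a deterministic medium, the full far-field pattern at one frequency determines the index with logarithmic stability \cite{HH}. Such rates are optimal in the related inverse potential problem \cite{Man}. H\"older estimates are known when all frequencies are available and the rays behave well, namely for simple metrics \cite{SU,BD} and under a convex foliation condition \cite{SUV}; see also \cite{BZ} for fold caustics. These results observe rays both where they enter the medium and where they leave it. In general geometry, the published estimates that we know are of logarithmic type \cite{BKL}, and several mechanisms of instability are described in \cite{KRS}. One-sided data are weaker still. In the Born approximation, a narrow backscattering cone gives the Fourier transform of the index only on a narrow cone.

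The recovery of statistics from a single realization was initiated by Lassas, P\"aiv\"arinta and Saksman \cite{LPS} and continued in \cite{CHL,LLM}. These works determine the principal symbol of the covariance of a random Schr\"odinger potential. Wang, Xu and Zhao \cite{WXZ} obtained a stability estimate for that problem. It holds with high probability, and it is logarithmic in the frequency and triply logarithmic in the data error. All these arguments use the convergence of the Born series at high frequency. For a random refractive index the perturbation grows like the square of the frequency and this convergence is lost. The case of inhomogeneous media is left open in \cite{WXZ}.

In this paper we prove an almost sure H\"older estimate for the random refractive index. We recover the realization itself as well as its strength. We impose no smallness and no condition on the rays, and we use only a shrinking cone of directions about one line of sight. We also show by an example that the estimate fails for deterministic media of the same regularity. Thus the random microstructure is the source of the stability.

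The proof has three steps. First, a medium of finite smoothness reflects every pulse with an amplitude that is only polynomially small, and a Gaussian medium does so essentially everywhere. We isolate this echo by splitting the index at a scale slightly above the wavelength, in the spirit of Smith's treatment of $C^{1,1}$ coefficients \cite{Smith}. Second, a medium with nearly the same data must produce the same echoes. Hence neighbouring rays that meet in one medium must nearly meet in the other. This is a local and quantitative version of the broken scattering relation of Kurylev, Lassas and Uhlmann \cite{KLU}. Third, the meeting of neighbouring rays determines the curvature, and the curvature determines the index through an ordinary differential equation. The idea of the third step goes back to Dix \cite{Dix}. It was developed for smooth metrics by de Hoop, Holman, Iversen, Lassas and Ursin \cite{dH}, who take the wavefronts of point diffractors as given. Here no diffractors are given, and the metric is only of class $C^{2,\alpha}$.

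Section \ref{sec2} introduces the model and states the results. Section \ref{sec3} treats the propagation of pulses and relates their echoes to the far-field pattern. Section \ref{sec4} contains the proofs of the stability estimates and the example.

\section{Problem formulation and main results}\label{sec2}

Let $B_R=\{|x|<R\}\subset\R^3$, and let $n$ be a positive continuous function with $n=1$ outside $B_R$. For $k>0$ and $\theta\in\mathbb S^2$, the problem
\begin{equation}\label{DSP}
\begin{cases}
\Delta u+k^2nu=0 &\text{in }\R^3,\\
u=e^{ik\theta\cdot x}+u^{sc}&\text{in }\R^3,\\
|x|(\partial_{|x|}u^{sc}-iku^{sc})\to0&\text{as }|x|\to\infty
\end{cases}
\end{equation}
has a unique solution $u=u(x,\theta,k)\in H^2_{loc}$, obtained from the Lippmann--Schwinger equation \cite[Chapter 8]{CK}. Its far-field pattern is
\begin{equation}\label{ff}
u^\infty(\hat x,\theta,k)=\frac{k^2}{4\pi}\int e^{-ik\hat x\cdot y}(n(y)-1)u(y,\theta,k)\dd y .
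\end{equation}

\begin{Def}
A \emph{random medium of order $-m$} is a field $n=\mu+\sigma G$. Here $\mu-1$ and $\sigma$ are real functions in $C_0^\infty(B_R)$, and $G$ is a centered real Gaussian field whose covariance operator is a classical pseudo-differential operator with principal symbol $|\xi|^{-m}$. We call $h=\sigma^2$ the \emph{micro-correlation strength}.
\end{Def}

The fluctuation $V=\sigma G$ is microlocally isotropic in the sense of \cite{LPS,CHL}, with principal symbol $h(x)|\xi|^{-m}$. An example of $G$ is $(1-\Delta)^{-m/4}$ applied to white noise. Throughout the paper,
\begin{equation}\label{exps}
m>7,\qquad \alpha=\min\Big\{\frac{m-7}4,\frac12\Big\},\qquad s=\frac{m-3}2-\frac\alpha8\ \ge\ 2+\alpha .
\end{equation}
For a cutoff $\chi$ and $t<(m-3)/2$, the Gaussian field $(1-\Delta)^{t/2}(\chi G)$ has bounded and rapidly decreasing variance. Hence $\chi G\in W^{t,p}$ for all $p<\infty$, and so $G\in C^s(B_R)$, almost surely. For $M\ge1$, let $\mathcal M$ be the set of real functions $n$ with
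\[
n=1\text{ outside }B_R,\qquad n\ge 1/M,\qquad \|n\|_{C^s(\R^3)}\le M .
\]

Fix one direction $\theta_0\in\mathbb S^2$ and a number $\beta>0$, and put $\Gamma_k=\{\theta\in\mathbb S^2:|\theta-\theta_0|\le k^{-\beta}\}$.

\smallskip
\noindent\emph{Inverse Random Medium Problem.} Determine $n$ and $h$ from one realization of $\{u^\infty(-\theta',\theta,k):\theta,\theta'\in\Gamma_k,\ 1\le k\le K\}$.
\smallskip

For two media and $1<K\le\infty$, we measure the data discrepancy by
\[
\varepsilon^2=\int_1^Kk^{-2}\int_{\Gamma_k}\int_{\Gamma_k}\big|u_1^\infty(-\theta',\theta,k)-u_2^\infty(-\theta',\theta,k)\big|^2\dd\theta\dd\theta'\dd k .
\]
The following is our main result.

\begin{Thm}\label{main}
For every $m>7$ there is $\beta>0$, depending only on $m$, with the following property. Let $n_j=\mu_j+\sigma_jG_j$, $j=1,2$, be random media of order $-m$ with any joint law. Assume that $\mu_1=\mu_2$ outside a compact subset $\Sigma$ of $\{h_1+h_2>0\}$. For $M\ge1$, let $A_M$ be the event that $n_j\ge1/M$ and $\|G_j\|_{C^s(B_R)}\le M$ for $j=1,2$. Then there is a random variable $\Xi$ with $\mathbb E\,\Xi^2<\infty$ such that, almost surely on $A_M$,
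\begin{equation}\label{stab}
\|n_1-n_2\|_{C^1}+\|h_1-h_2\|_{L^2}\le\Xi\,\big(\varepsilon+K^{-1}\big)^\beta\quad\text{for all }1<K\le\infty .
\end{equation}
\end{Thm}

The second medium need not be random or rough.

\begin{Thm}\label{main2}
Let $m$ and $\beta$ be as above. Let $n_1=\mu+\sigma G$ be a random medium of order $-m$, let $\Sigma\subset\{h>0\}$ be compact, and let $M\ge1$. There is a random variable $\Xi$ with $\mathbb E\,\Xi^2<\infty$ such that the following holds almost surely on the event $\{n_1\ge1/M,\ \|G\|_{C^s(B_R)}\le M\}$. For every $1<K\le\infty$, and every $n_2\in\mathcal M$ that equals $\mu+\sigma\widetilde G$ outside $\Sigma$ for some function $\widetilde G$ with $\|\widetilde G\|_{C^2(B_R)}\le M$,
\[
\|n_1-n_2\|_{C^1}\le\Xi\,\big(\varepsilon+K^{-1}\big)^\beta .
\]
\end{Thm}

\begin{Rem}
Up to a null set, the union of the events $A_M$ is the event that both indices are positive. Since $\beta$ does not depend on $M$, estimate \eqref{stab} holds with a finite constant for almost every pair of positive realizations. Moreover $\mathbb P(\Xi>t)\le Ct^{-2}$. The means are arbitrary, so they may create caustics and trapping, and they are unknown inside $\Sigma$. Theorem \ref{main2} applies in particular to every $n_2\in\mathcal M$ that agrees with $n_1$ outside $\Sigma$. It therefore bounds the error of any such medium fitted to noisy data.
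\end{Rem}

No estimate of this kind holds uniformly on $\mathcal M$.

\begin{Prop}\label{instab}
Let $\beta,c>0$. For large $N$ there are smooth media $n_\pm$, equal to $1$ outside $B_R$, with $\|n_\pm-1\|_{C^s}\le c$ and $\|n_+-n_-\|_{L^\infty}\ge c'N^{-s}$, where $c'>0$ is independent of $N$, such that for every $j\ge1$ their data satisfy
\[
\varepsilon+K^{-1}\le C_jN^{-j}\quad\text{when }K=N^j .
\]
\end{Prop}

Below, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. In the deterministic arguments, $C$ depends only on $m,R,M$ and on the orders of the derivatives and moments involved. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $D=-i\nabla$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$.

\section{Direct scattering problem}\label{sec3}

In this section $n\in\mathcal M$ is deterministic. Let $\lambda$ be a large frequency parameter, and set
\[
\hbar=\lambda^{-1},\qquad \delta=\frac{\alpha}{8s}\le\frac\alpha{16},\qquad w=\hbar^\delta,\qquad \ell=\hbar/w,\qquad t_0=\ell/w .
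\]
A quantity is $O(\hbar^\infty)$ if it is $O(\hbar^p)$ for every $p$, uniformly in $n\in\mathcal M$. We also fix
\[
L=\sqrt M(2R+1),\qquad T=\sqrt M(L+1).
\]

A \emph{ray} is a trajectory $z(t)=(x(t),\xi(t))$, with $|\xi|\asymp1$, of the Hamiltonian $|\xi|^2/(2n(x))$. The flow $\Phi_t$ is the geodesic flow of the metric $g=n|\mathrm dx|^2$. It is bounded in $C^{1,\alpha}$ for bounded times. We call $(x,\xi)$ \emph{incoming} if $x\cdot\theta_0\le-R-1$ and $\xi\cdot\theta_0\ge|\xi|/2$. The backward ray from such a point is straight and stays incoming.

Choose a real $\zeta\in C_0^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $n_\flat=n*\ell^{-3}\zeta(\cdot/\ell)$ and $n_\sharp=n-n_\flat$. Then
\begin{equation}\label{split}
|n_\sharp|\lesssim\ell^s,\qquad|\nabla n_\sharp|\lesssim\ell,\qquad|\partial^\nu n_\flat|\lesssim\ell^{-(|\nu|-2)_+}.
\end{equation}

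We build pulses from time-harmonic fields by means of the equation
\begin{equation}\label{evol}
n\partial_tu=\tfrac{i\hbar}2\Delta u .
\end{equation}
Its solutions with time dependence $e^{-it\hbar k^2/2}$ solve the Helmholtz equation. Its solution group $U_n(t)$ is unitary on $L^2(n\dd x)$. We write $U_\flat$ for the group of $n_\flat$, which preserves the Schwartz class. We use two elementary facts. First,
\begin{equation}\label{energy}
n\partial_tv-\tfrac{i\hbar}2\Delta v=f\quad\Longrightarrow\quad\Big|\frac{\mathrm d}{\mathrm dt}\|\sqrt n\,v\|\Big|\lesssim\|f\|.
\end{equation}
Second, if $u$ solves \eqref{evol} and $y$ solves the same equation with index $n'$, then
\begin{equation}\label{pair}
\frac{\mathrm d}{\mathrm dt}\int n\,u(t)\,y(-t)\dd x=-\int(n-n')\,u(t)\,(\partial_ty)(-t)\dd x .
\end{equation}

The first lemma shows that pulses in the smoothed medium follow rays.

\begin{Le}\label{loc}
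Let $z(t)$ be a ray of $n$ and let $t_0\le\tau\le2T$. Let $f$ be a Schwartz function with
\[
\|(x-x(0))^\nu(\hbar D-\xi(0))^{\nu'}f\|\lesssim(w\tau)^{|\nu|}w^{|\nu'|}\quad\text{for all }\nu,\nu'.
\]
Then $y(t)=U_\flat(t)f$ satisfies, for $|t|\le\tau$ and all $\nu,\nu',j$,
\[
\|(x-x(t))^\nu(\hbar D-\xi(t))^{\nu'}(\hbar\partial_t)^jy(t)\|\lesssim(w\tau)^{|\nu|}w^{|\nu'|}.
\]
\end{Le}

\begin{proof}
By \eqref{split}, the rays of $n$ and $n_\flat$ from $z(0)$ differ by $O(\ell|t|)$. We may therefore take $z(t)$ to be the ray of $n_\flat$. In this proof we write $n$ for $n_\flat$. Let $e$ be the energy of the ray, so that $n(x(t))\dot x=\xi$ and $\dot\xi=e\nabla\log n(x(t))$. Put
\[
X_j=\frac{x_j-x_j(t)}{w\tau},\quad P_j=\frac{\hbar D_j-\xi_j(t)}w,\quad E=\frac{i\hbar\partial_t-e}w,\quad\mathcal L=i\hbar n\partial_t+\frac{\hbar^2}2\Delta .
\]
Let $\mathcal B$ be the algebra of functions $b(t,x)$ with $|(\ell\partial_{t,x})^\nu b|\lesssim1$ for all $\nu$. It contains $\dot z(t)$ and the derivatives of $n$ and $\log n$ up to order two. Since $\hbar/w=\ell$ and $\hbar/(w^2\tau)\le1$, the commutators of $X_j,P_j,E$ with each other and with elements of $\mathcal B$ belong to $\mathcal B$. A direct computation gives $[\mathcal L,E]=0$ and
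\begin{align*}
[\mathcal L,X_j]&=\frac{i\hbar}\tau\Big(P_j-\dot x_j\frac{n(x)-n(x(t))}w\Big),\\
[\mathcal L,P_j]&=i\hbar\Big((\partial_jn)E+en\,\frac{\partial_j\log n(x)-\partial_j\log n(x(t))}w\Big).
\end{align*}
By Taylor's formula, both quotients have the form $\tau\sum_lb_lX_l$ with $b_l\in\mathcal B$. Hence, for every word $Z^I$ in $X_j,P_j,E$,
\[
[\mathcal L,Z^I]=\frac\hbar\tau\sum_{|J|\le|I|}b_JZ^J,\qquad b_J\in\mathcal B .
\]
Now \eqref{energy} and Gronwall's inequality bound $\|Z^Iy(t)\|$, for $|t|\le\tau$, by the values of $\|Z^Jy\|$ at $t=0$ with $|J|\le|I|$.

To bound these values, we move every $E$ to the right. The equation gives $E^jy=\big(w^{-1}(|\hbar D|^2/(2n)-e)\big)^jy$. At $t=0$, the operator $w^{-1}(|\hbar D|^2/(2n)-e)$ is a polynomial in the $X_l$ and $P_l$ with coefficients in $\mathcal B$. Thus the initial values are bounded by the hypothesis. Since $i\hbar\partial_t=e+wE$, the lemma follows.
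\end{proof}

Next we introduce the pulses and the test function that their echo measures. Fix a nonzero radial $\psi$ with $0\le\hat\psi\in C_0^\infty(B_1)$. For $x_0\in\R^3$ and $\theta_1,\theta_2\in\mathbb S^2$ with $|\theta_1-\theta_2|\le1$, define
\begin{gather}
f_j(x)=\ell^{-3/2}\psi\Big(\frac{x-x_0}\ell\Big)e^{i\theta_j\cdot(x-x_0)/\hbar},\qquad Y_j(t)=e^{it\hbar\Delta/2}f_j,\label{packet}\\
W_{x_0,\theta_1,\theta_2}(x)=\int_\R Y_1(t,x)\,(\partial_tY_2)(-t,x)\dd t .\notag
\end{gather}
The function $W=W_{x_0,\theta_1,\theta_2}$ does not depend on the medium.

\begin{Le}\label{window}
For every $p$,
\begin{equation}\label{YY}
|Y_1(t,x)(\partial_tY_2)(-t,x)|\lesssim\hbar^{-1}\ell^{-3}\Big(1+\frac{|t|+|x-x_0|}\ell\Big)^{-p}.
\end{equation}
Moreover, $\hat W$ is supported in $\{|\xi-(\theta_1+\theta_2)/\hbar|\le2/\ell\}$, and
\[
\|W\|\asymp w^{-1}\ell^{-3/2},\qquad\big\||x-x_0|W\big\|\lesssim\ell\|W\|.
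\]
\end{Le}

\begin{proof}
We have
\[
Y_j(t,x)=(2\pi)^{-3}\ell^{-3/2}\int\hat\psi(\eta)\,e^{i[(\theta_j+w\eta)\cdot(x-x_0)-t|\theta_j+w\eta|^2/2]/\hbar}\dd\eta .
\]
The gradient of the phase is $(x-x_0-t\theta_j-tw\eta)/\ell$. Integration by parts bounds $|Y_j|+|\hbar\partial_tY_j|$ by $C\ell^{-3/2}(1+d_j(t,x)/\ell)^{-p}$. Here $d_j(t,x)$ is the distance from $x$ to the ball with center $x_0+t\theta_j$ and radius $2w|t|$. Since $|\theta_1+\theta_2|\ge\sqrt3$, we have $d_1(t,x)+d_2(-t,x)\gtrsim|t|+|x-x_0|$. This proves \eqref{YY} and gives
\[
\|W\|+\ell^{-1}\big\||x-x_0|W\big\|\lesssim w^{-1}\ell^{-3/2}.
\]
The statement on the support is clear.

Since $\psi$ is radial, $Y_j(t,x_0)=\int e^{-ite/\hbar}\varrho(e)\dd e$ with the same smooth $\varrho\ge0$ for $j=1,2$. It is supported in $|e-1/2|\le2w$ and has integral $\ell^{-3/2}\psi(0)>0$. By the Plancherel and Cauchy--Schwarz inequalities,
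\[
|W(x_0)|=2\pi\int e\,\varrho(e)^2\dd e\gtrsim w^{-1}\ell^{-3}.
\]
The support of $\hat W$ gives $|W(x_0)|\lesssim\ell^{-3/2}\|W\|$, which proves the lower bound.
\end{proof}

A \emph{probe} at an incoming point $(x_*,\xi_*)$ with $|\xi_*|\asymp1$ is a Schwartz function $a$ such that
\[
\|(x-x_*)^\nu(\hbar D-\xi_*)^{\nu'}a\|\lesssim w^{|\nu|+|\nu'|},\qquad\operatorname{supp}\hat a\subset\{|\hbar\xi-\xi_*|\le w^{1/2}\}.
\]
In particular $|\hat a|\lesssim1$. The \emph{echo} of two probes is
\[
\mathcal E(n)=\int n\,\big(U_n(2T)a_1\big)\,a_2\dd x .
\]
The next lemma reads the echo from the far-field pattern. It uses no bound on the resolvent, so trapping plays no role.

\begin{Le}\label{data}
There is a number $\mathcal E_0$, independent of $n$, such that
\begin{multline*}
\mathcal E(n)=\mathcal E_0+\frac{i}{(2\pi)^4}\int_0^\infty k^3e^{-iT\hbar k^2}\iint u^\infty(-\theta',\theta,k)\,\hat a_1(k\theta)\,\hat a_2(k\theta')\dd\theta\dd\theta'\dd k\\+O(\hbar^\infty).
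\end{multline*}
\end{Le}

\begin{proof}
Let $v_j(t)=e^{i(t+T)\hbar\Delta/2}a_j$. For fixed $\hbar$, it decreases rapidly on $B_R$ as $|t|\to\infty$. Write $v_j$ as a Fourier integral in the variable $\xi/\hbar$. The amplitude $\hat a_j(\xi/\hbar)e^{ix_*\cdot\xi/\hbar}$ has derivatives of size $(w/\hbar)^{|\nu|}$. For $x\in B_R$ and $t\le-T$, the phase has gradient $(x-x_*-(t+T)\xi)/\hbar$, whose $\theta_0$-component is $\gtrsim(1+|t+T|)/\hbar$. Integration by parts gives
\begin{equation}\label{cook}
\|\partial_tv_j(t)\|_{L^2(B_R)}=O(\hbar^\infty)(1+|t|)^{-2},\qquad t\le-T .
\end{equation}
The function
\[
v(t)=v_1(t)-\int_{-\infty}^tU_n(t-t')\,\frac{n-1}n\,\partial_tv_1(t')\dd t'
\]
solves \eqref{evol}, and $v(-T)=a_1+O(\hbar^\infty)$ in $L^2$. Put $I(t)=\int n\,v(t)v_2(-t)\dd x$. Then $I(T)=\mathcal E(n)+O(\hbar^\infty)$. Also $I(-\infty)$ equals the constant $\mathcal E_0=\int v_1(t)v_2(-t)\dd x$. By \eqref{pair} and \eqref{cook},
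\begin{equation}\label{E1}
\mathcal E(n)=\mathcal E_0-\int_\R\int(n-1)\,v(t)\,(\partial_tv_2)(-t)\dd x\dd t+O(\hbar^\infty).
\end{equation}

Insert the factor $e^{-\epsilon(t-t')}$ in the integral defining $v$, and expand $v_1$ in plane waves. The plane wave $e^{ik\theta\cdot x}$ then produces the $L^2$ solution of
\[
\Delta u+(k^2+2i\epsilon/\hbar)nu=-k^2(n-1)e^{ik\theta\cdot x}.
\]
As $\epsilon\downarrow0$, this solution tends to $u^{sc}(\cdot,\theta,k)$ in $L^2(B_R)$, uniformly in $\theta$ and locally uniformly in $k>0$. Indeed, the Lippmann--Schwinger operator is continuous in the wavenumber and is invertible at real wavenumbers. Therefore, on $B_R$,
\[
v(t,x)=(2\pi)^{-3}\int_0^\infty\!\!\int\hat a_1(k\theta)\,u(x,\theta,k)\,e^{-i(t+T)\hbar k^2/2}k^2\dd\theta\dd k .
\]
We substitute this in \eqref{E1}. Plancherel's theorem in $t$ and formula \eqref{ff} give the result.
\end{proof}

The following expansion takes the place of the Born series.

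\begin{Le}\label{born}
With $y_j(t)=U_\flat(t+T)a_j$,
\[
\mathcal E(n)=\int n_\flat\,y_1(0)y_2(0)\dd x-\int_{-T}^T\!\int n_\sharp\,y_1(t)(\partial_ty_2)(-t)\dd x\dd t+O(\hbar^{s+3\alpha/4}).
\]
\end{Le}

\begin{proof}
Let $u(t)=U_n(t+T)a_1$, and apply \eqref{pair} to $u$ and $y_2$ on $[-T,T]$. The pairing equals $\mathcal E(n)$ at $t=T$, and it equals $\int na_1y_2(T)\dd x$ at $t=-T$. In the last integral we may replace $n$ by $n_\flat$, because $a_1=O(\hbar^\infty)$ in $L^2$ of the support of $n_\sharp$. By \eqref{pair} again, $\int n_\flat y_1(t)y_2(-t)\dd x$ is constant in $t$. This gives the stated formula with $u$ in place of $y_1$ in the double integral.

We have $\|\partial_ty_j\|\lesssim\hbar^{-1}$, so \eqref{energy} gives $\|u-y_1\|\lesssim\ell^s/\hbar$. Replacing $u$ by $y_1$ thus costs $O(\ell^{2s}\hbar^{-2})=O(\hbar^{2s-2-\alpha/4})$. Since $s\ge2+\alpha$, the proof is complete.
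\end{proof}

\section{Stability for the inverse random medium problem}\label{sec4}

The randomness enters the recovery of $n$ only through the following property.

\begin{Def}
A medium $n$ is \emph{$\lambda$-rough on a set $S$} if, for all $x\in S$ and $\theta,\theta'\in\mathbb S^2$ with $|\theta-\theta'|\le1/2$, there are $x_0,\theta_1,\theta_2$ such that
\[
|x-x_0|+|\theta-\theta_1|+|\theta'-\theta_2|\le w^{1/2},\qquad\Big|\int n\,W_{x_0,\theta_1,\theta_2}\dd x\Big|\ge\hbar^{s+\alpha/2}.
\]
\end{Def}

We use the further scales
\[
\rho=w^{1/4},\qquad\gamma=\frac{\delta\alpha^4}{96},\qquad r=\hbar^\gamma,\qquad r_*=r^{1/6},
\]
which satisfy $w\ll\rho\ll r\ll r_*\ll1$. We assume that $\beta\le\gamma/7$. The core of the paper is the following deterministic estimate.

\begin{Prop}\label{det}
Let $n_1,n_2\in\mathcal M$ and $S_1,S_2\subset\R^3$, and let $\lambda$ be sufficiently large in terms of $m,R,M$. Assume that
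\begin{enumerate}
\item[(i)] $n_j$ is $\lambda$-rough on the $r$-neighbourhood of $S_j$, for $j=1,2$;
\item[(ii)] $|\nabla^2n_1(x)-\nabla^2n_2(y)|\le M(r_*+|x-y|)$ whenever $\dist(x,S_1)\ge r_*$ and $\dist(y,S_2)\ge r_*$;
\item[(iii)] $K\ge2\sqrt M\lambda$ and $\varepsilon\le\lambda^{-s-6}$.
\end{enumerate}
Then $\|n_1-n_2\|_{C^1}\lesssim r_*^\alpha$.
\end{Prop}

In the next two subsections we assume (i)--(iii). Let $\Phi^j_t$ be the flow of $n_j$, and put
\[
\mathcal Z_j=\{\Phi_t^j(y,\theta_0):y\cdot\theta_0=-R-1,\ |y|\le2R+1,\ 0\le t\le L\}.
\]
Near $\mathcal Z_1$ we define the map
\[
\kappa=(F,\Pi)=\lim_{t\to\infty}\Phi^2_t\circ\Phi^1_{-t}.
\]
It compares the two rays that have the same past, and the limit is attained once $\Phi^1_{-t}$ is incoming. The map $\kappa$ is symplectic, homogeneous of degree one in $\xi$, and bounded in $C^{1,\alpha}$. It preserves the energy, conjugates the two flows, and maps $\mathcal Z_1$ onto $\mathcal Z_2$. Exchanging the media replaces $\kappa$ by $\kappa^{-1}$. A homogeneous symplectic map preserves the form $\xi\cdot\mathrm dx$, so
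\begin{equation}\label{contact}
\Pi\cdot\partial_\xi F=0,\qquad(\partial_\xi F)\,\xi=0 .
\end{equation}

We call $(x,\xi)$ with $|\xi|\asymp1$ \emph{central} if, after multiplying $\xi$ by a positive number, it lies within $O(r_*)$ of $\mathcal Z_1$. If $(x,\xi)$ is central and either $|\xi|=1$ or the ray has unit speed, then the choice of $T$ makes $\Phi^1_{-T}(x,\xi)$ incoming. Its direction is within $O(r_*)$ of $\theta_0$.

\subsection{Analysis of the echo}
We show that rays which meet in the first medium must nearly meet in the second.

\begin{Le}\label{meet}
Let $(x_0,\theta_1)$ and $(x_0,\theta_2)$ be central, with $\theta_j\in\mathbb S^2$ and $|\theta_1-\theta_2|\le1$. Put
\[
(x_j(t),\xi_j(t))=\Phi_t^1(x_0,\theta_j),\qquad(\tilde x_j(t),\tilde\xi_j(t))=\Phi_t^2\kappa(x_0,\theta_j).
\]
Assume that $|\int n_1W_{x_0,\theta_1,\theta_2}\dd x|\ge\hbar^{s+\alpha/2}$ and that
\begin{equation}\label{sep}
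|x_1(t)-x_2(-t)|\ge w^{1/2}|t|\quad\text{for }|t|\le T .
\end{equation}
Then $|\tilde x_1(t)-\tilde x_2(-t)|\le w^{1/2}$ for some $t\in[-T,T]$.
\end{Le}

\begin{proof}
Let $n_\flat,n_\sharp,U_\flat$ refer to $n_1$. Put $y_j(t)=U_\flat(t)f_j$ with $f_j$ from \eqref{packet}. Take $\chi\in C_0^\infty(B_1)$ equal to one near the origin, and set
\[
a_j=\chi\big(w^{-1/2}(\hbar D-\xi_j(-T))\big)\,y_j(-T).
\]
By Lemma \ref{loc}, $a_j$ is a probe at $(x_j(-T),\xi_j(-T))$, and $a_j-y_j(-T)=O(\hbar^\infty)$ in $H^2$. We may therefore use these $y_j$ in Lemma \ref{born} for $n_1$.

\emph{The echo of $n_1$ is large.} The functions $f_1f_2$ and $W$ have frequencies $|\xi|\asymp1/\hbar$, where $\hat\zeta(\ell\xi)=O(\hbar^\infty)$. Hence $\int n_\flat f_1f_2\dd x$ and $\int n_\flat W\dd x$ are $O(\hbar^\infty)$.

For $t_0\le|t|\le T$, we apply Lemma \ref{loc} with $\tau=|t|$. The two pulses have width $w|t|$, and by \eqref{sep} their centers are at least $w^{1/2}|t|$ apart. Thus $\|y_1(t)(\partial_ty_2)(-t)\|_{L^1}=O(\hbar^\infty)$.

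For $|t|\le t_0$, we compare $y_j$ with $y_j^0(t)=Y_j(t/n_\flat(x_0))$, which solves \eqref{evol} with the constant index $n_\flat(x_0)$. Since $xe^{it\hbar\Delta/2}=e^{it\hbar\Delta/2}(x+t\hbar D)$,
\[
\big\|(n_\flat-n_\flat(x_0))(\hbar\partial_t)^ly_j^0(t)\big\|\lesssim\ell+|t|\lesssim t_0,\qquad l=1,2 .
\]
At $t=0$ we have $y_j=y_j^0$ and $\|\hbar\partial_t(y_j-y_j^0)\|\lesssim\ell$. So \eqref{energy} yields
\[
\|y_j-y_j^0\|+\|\hbar\partial_t(y_j-y_j^0)\|\lesssim t_0^2/\hbar,\qquad|t|\le t_0 .
\]
Replacing $y_j$ by $y_j^0$ in the double integral of Lemma \ref{born} therefore costs
\[
O(\ell^st_0^3\hbar^{-2})=O(\hbar^{s+1-(6+s)\delta})=O(\hbar^{s+3\alpha/4}).
\]
By \eqref{YY}, we may then extend the time integral to $\R$ at a cost $O(\hbar^\infty)$. A change of variable gives $\int_\R y_1^0(t)(\partial_ty_2^0)(-t)\dd t=W$. Consequently
\begin{equation}\label{large}
\mathcal E(n_1)=-\int n_1W\dd x+O(\hbar^{s+3\alpha/4}),\qquad|\mathcal E(n_1)|\ge\tfrac12\hbar^{s+\alpha/2}.
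\end{equation}

\emph{The two echoes are close.} We have $|\xi_j(-T)|=n_1(x_0)^{-1/2}$. On the support of $\hat a_j(k\theta)$ it follows that $\lambda/(2\sqrt M)\le k\le2\sqrt M\lambda$ and $|\theta-\theta_0|\lesssim r_*$. Since $\beta\le\gamma/7$, this gives $\theta\in\Gamma_k$. By Lemma \ref{data}, the Cauchy--Schwarz inequality and (iii),
\begin{equation}\label{close}
|\mathcal E(n_1)-\mathcal E(n_2)|\lesssim\lambda^{9/2}\varepsilon+O(\hbar^\infty)\lesssim\hbar^{s+1}.
\end{equation}

Suppose now that the conclusion fails. In the smoothed second medium, Lemma \ref{loc} shows that the probes evolve into pulses of width $O(w)$ centered at $\tilde x_j(t)$. The centers $\tilde x_1(t)$ and $\tilde x_2(-t)$ are always more than $w^{1/2}$ apart. Both integrals in Lemma \ref{born} for $n_2$ are then $O(\hbar^\infty)$, so $\mathcal E(n_2)=O(\hbar^{s+3\alpha/4})$. This contradicts \eqref{large} and \eqref{close}.
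\end{proof}

\subsection{Analysis of the rays}
A ray may cross itself and produce a spurious meeting. The next lemma shows that this concerns few times.

\begin{Le}\label{cross}
Let $T_1=\sqrt MT$, and let $z(t)$ be a unit speed ray of $n\in\mathcal M$ that is incoming at time $-T_1$. There is $C_1=C_1(m,R,M)$ such that, for small $\rho'>0$, the set of $t\in[-1,1]$ with
\[
|x(t+u)-x(t-u)|\le\rho'\quad\text{for some }u\in[C_1\rho',T_1]
\]
has measure $O(\rho')$.
\end{Le}

\begin{proof}
Write $a=t+u$ and $b=t-u$. Since $\ddot x$ is bounded, there is $c_0>0$ such that $|x(a)-x(b)|\gtrsim a-b$ whenever $a-b\le c_0$. For $C_1$ large, every pair under consideration thus has $a-b>c_0$.

We claim that $|\dot x(a)\times\dot x(b)|\gtrsim1$. Otherwise, by conservation of energy, $z(a)$ is as close as we like to $(x(b),-\xi(b))$ or to $z(b)$. In the first case we flow both points by $-u$. Then $z(t)$ is close to $(x(t),-\xi(t))$, which is absurd. In the second case we flow both points by $t_*-b$, where $t_*=-T_1-1$. Then $z(t_*+a-b)$ is close to the incoming point $z(t_*)$, so its backward ray is straight. This gives $|x(t_*+a-b)-x(t_*)|=a-b>c_0$, again a contradiction.

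By the claim, the map $(a,b)\mapsto x(a)-x(b)$ is uniformly bi-Lipschitz on a disc of fixed radius about each such pair. Hence the pairs are covered by boundedly many sets of diameter $O(\rho')$, and so are their midpoints.
\end{proof}

We can now show that $F$ is almost independent of $\xi$.

\begin{Le}\label{vert}
If $z=(x,\xi)$ is central and $\dist(x,S_1)\le r/2$, then $|\partial_\xi F(z)|\lesssim\rho^\alpha$.
\end{Le}

\begin{proof}
Let $C_2$ be a constant to be fixed below. Normalize $z$ to unit speed, and apply Lemma \ref{cross} with $\rho'=C_2\rho$ to the ray of $n_1$ through $z$ and to the ray of $n_2$ through $\kappa(z)$. Some time $t=O(\rho)$ lies outside both exceptional sets. Replacing $z$ by $\Phi_t^1z$ changes $\partial_\xi F$ by $O(\rho^\alpha)$. We do so, and then rescale $\xi$ to a Euclidean unit vector $\theta$. The rays $x(t)$ and $\tilde x(t)$ through $(x,\theta)$ and $\kappa(x,\theta)$ now satisfy
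\begin{equation}\label{good}
|x(t)-x(-t)|>C_2\rho,\quad|\tilde x(t)-\tilde x(-t)|>C_2\rho\qquad\text{for }C_3\rho\le|t|\le T,
\end{equation}
where $C_3=\sqrt MC_1C_2$.

Let $\theta'\in\mathbb S^2$ with $|\theta'-\theta|=\rho$. By (i), there is a triple $(x_0,\theta_1,\theta_2)$ within $w^{1/2}=\rho^2$ of $(x,\theta,\theta')$ such that $|\int n_1W\dd x|\ge\hbar^{s+\alpha/2}$. On $[-T,T]$, the rays $x_j$ and $\tilde x_j$ of Lemma \ref{meet} stay within $C_4\rho$ of $x(t)$ and $\tilde x(t)$ respectively. Here $C_4$ does not depend on $C_2$, and we take $C_2=2C_4+1$. Then $|x_1(t)-x_2(-t)|\ge\rho$ for $C_3\rho\le|t|\le T$. Also $|x_1(t)-x_2(-t)|\gtrsim|t|$ for $|t|$ below a fixed small constant. Hence \eqref{sep} holds.

Lemma \ref{meet} gives a time $t$ with $|\tilde x_1(t)-\tilde x_2(-t)|\le\rho^2$. By \eqref{good}, $|t|<C_3\rho$. Let $v=\Pi/n_2(F)$, evaluated at $(x,\theta)$. Taylor's formula gives
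\[
\tilde x_1(t)=F(x,\theta)+tv+O(\rho^2),\qquad\tilde x_2(-t)=F(x,\theta')-tv+O(\rho^2).
\]
Therefore
\[
\partial_\xi F(x,\theta)(\theta'-\theta)=2tv+O(\rho^{1+\alpha}).
\]
By \eqref{contact}, the left side is orthogonal to $v$, so it is $O(\rho^{1+\alpha})$. Since $\theta'$ was arbitrary and $(\partial_\xi F)\theta=0$, the lemma follows.
\end{proof}

Let $\Rm_j$ be the curvature tensor of $g_j=n_j|\mathrm dx|^2$. It is bounded in $C^\alpha$.

\begin{Le}\label{curv}
Let $z=(x,\xi)\in\mathcal Z_1$ with $\dist(x,S_1)<r_*$, and let $A=\partial_xF(z)$. For all unit vectors $e,v$,
\[
\big|\Rm_1(x)(e,v,v,e)-\Rm_2(F(z))(Ae,Av,Av,Ae)\big|\lesssim r_*^\alpha .
\]
\end{Le}

\begin{proof}
By H\"older continuity, it suffices to prove the bound $O(r)$ at a central point $z$ of unit speed with $x\in S_1$. Put $\eta_j=\rho^{\alpha(\alpha/2)^j}$, so that $\eta_3=r^3$. By Lemma \ref{vert}, $|\partial_\xi F|\lesssim\eta_0$ on the ball of radius $r/2$ about $z$.

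We use the following interpolation fact for $j\le2$. If $f$ is bounded in $C^{1,\alpha}$ and $|f|\lesssim\eta_j$ on a ball of radius $cr$, then $|\nabla f|\lesssim\eta_{j+1}$ on the concentric ball of half the radius. It follows from a difference quotient with step $\eta_j^{1/2}\ll r$.

Let $z'=(x,\xi')$ have unit speed, with $|\xi'-\xi|\le r/8$. Consider the geodesics through $z'$ and $\kappa(z')$, with initial velocities $v$ and $\tilde v$. In parallel orthonormal frames, their normal Jacobi fields solve $J''+\mathcal RJ=0$ and $\tilde J''+\tilde{\mathcal R}\tilde J=0$, where $\mathcal R,\tilde{\mathcal R}\in C^\alpha$ are $2\times2$ matrices. Since $\kappa$ preserves the energy and $\xi\cdot\mathrm dx$, its differential maps normal Jacobi fields to normal Jacobi fields. It also preserves their Wronskians. Thus
\[
\begin{pmatrix}\tilde J(t)\\ \tilde J'(t)\end{pmatrix}=\begin{pmatrix}\mathsf a(t)&\mathsf b(t)\\ \mathsf c(t)&\mathsf d(t)\end{pmatrix}\begin{pmatrix}J(t)\\ J'(t)\end{pmatrix},\qquad\mathsf a^T\mathsf d-\mathsf c^T\mathsf b=I,
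\]
and the Jacobi equations give
\[
\mathsf a'=\mathsf c+\mathsf b\mathcal R,\quad\mathsf b'=\mathsf d-\mathsf a,\quad\mathsf c'=\mathsf d\mathcal R-\tilde{\mathcal R}\mathsf a,\quad\mathsf d'=-\mathsf c-\tilde{\mathcal R}\mathsf b .
\]
All four blocks are therefore bounded in $C^{1,\alpha}$. A Jacobi field with $J(t)=0$ corresponds to a variation of $\xi$ alone, so $\mathsf b=O(\eta_0)$ for $|t|\le cr$. We interpolate three times, on $\mathsf b$, on $\mathsf d-\mathsf a$ and on $\mathsf c$. This gives, successively,
\[
\mathsf d-\mathsf a=O(\eta_1),\qquad\mathsf c=O(\eta_2),\qquad\mathsf d\mathcal R-\tilde{\mathcal R}\mathsf a=O(\eta_3).
\]
Multiplying the last relation by $\mathsf a^T$, we obtain $\mathcal R=\mathsf a^T\tilde{\mathcal R}\mathsf a+O(\eta_3)$ at $t=0$.

Up to $O(\eta_0)$, the map $\mathsf a(0)$ is the restriction of $\partial_xF(z')$ to $v^\perp$, and $\tilde v=\partial_xF(z')v$. The function $y\mapsto F(y,\xi')-F(y,\xi)$ is $O(\eta_0)$ for $|y-x|\le r/8$. Hence $F(z')=F(z)+O(\eta_0)$ and, by interpolation, $\partial_xF(z')=A+O(\eta_1)$. The tensor $\mathcal D=\Rm_1(x)-A^*\Rm_2(F(z))$ thus satisfies
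\[
\mathcal D(e,v,v,e)=O(r^3)
\]
for unit $e\perp v$. By the symmetries of curvature tensors, the same holds for every unit $e$. For fixed $e$, the left side is a quadratic form in $v$. It is $O(r^3)$ for $|v|\asymp1$ in a cone of aperture $\asymp r$, so its coefficients are $O(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Fix a point of $B_R$, and take a shortest $g_1$-geodesic to it from the plane $\{y\cdot\theta_0=-R-1\}$. Its length is at most $L$. It leaves the plane in the direction $\theta_0$ and is straight until it meets $B_R$. Hence it is the projection of a ray $z(t)\in\mathcal Z_1$. Put $\tilde z(t)=\kappa(z(t))$ and $\Psi(t)=\mathrm d\kappa(z(t))$, and define
\[
\mathfrak e(t)=|z-\tilde z|+|\Psi-I|+|n_1(x)-n_2(\tilde x)|+|\nabla n_1(x)-\nabla n_2(\tilde x)| .
\]
Since $\kappa$ is the identity near $z(0)$, we have $\mathfrak e(0)=0$. Moreover $\Psi'=N_2\Psi-\Psi N_1$, where $N_1$ and $N_2$ are the Jacobian matrices of the Hamilton fields at $z$ and $\tilde z$. These are given by one smooth function of the covector, the index and its first two derivatives. Therefore, for almost every $t\in[0,L]$,
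\[
\mathfrak e'\lesssim\mathfrak e+|\nabla^2n_1(x)-\nabla^2n_2(\tilde x)| .
\]
We claim that
\begin{equation}\label{hess}
|\nabla^2n_1(x)-\nabla^2n_2(\tilde x)|\lesssim\mathfrak e+r_*^\alpha .
\end{equation}
If $\dist(x,S_1)\ge r_*$ and $\dist(\tilde x,S_2)\ge r_*$, this follows from (ii). Otherwise we apply Lemma \ref{curv}, exchanging the media if necessary. Since $|A-I|\lesssim\mathfrak e$ in either case,
\[
\big|\Rm_1(x)(e,v,v,e)-\Rm_2(\tilde x)(e,v,v,e)\big|\lesssim\mathfrak e+r_*^\alpha .
\]
For the metric $n|\mathrm dx|^2$, put $\varphi=\frac12\log n$ and $\mathcal P=\nabla^2\varphi-\nabla\varphi\otimes\nabla\varphi+\frac12|\nabla\varphi|^2I$. For Euclidean orthonormal $e,v$, the formula for a conformal change of metric reads
\[
\Rm(e,v,v,e)=-n\big(\mathcal P(e,e)+\mathcal P(v,v)\big).
\]
In three dimensions, the three pairs from an orthonormal basis determine $\mathcal P(e,e)$ linearly for each basis vector $e$. Thus $\nabla^2n$ is a smooth function of $n$, $\nabla n$ and these curvatures, and \eqref{hess} follows.

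Gronwall's inequality gives $\mathfrak e\lesssim r_*^\alpha$ on $[0,L]$. Finally,
\[
|n_1(x)-n_2(x)|+|\nabla n_1(x)-\nabla n_2(x)|\lesssim\mathfrak e,
\]
which completes the proof.
\end{proof}

\subsection{Analysis of the random medium}
Let $n=\mu+V$ be a random medium of order $-m$. Constants may now also depend on its law. With $\langle D\rangle=(1-\Delta)^{1/2}$, the covariance operator of $V$ can be written as
\begin{equation}\label{cov}
\langle D\rangle^{-m/2}(h+Q)\langle D\rangle^{-m/2},
\end{equation}
where $Q$ is a pseudo-differential operator of order $-1$.

\begin{Le}\label{rough}
The probability that $n$ is not $\lambda$-rough on $\{h\ge r/4\}$ is $O(\lambda^{-\alpha/9})$.
\end{Le}

\begin{proof}
Let $h(x_0)\ge r/4$, $W=W_{x_0,\theta_1,\theta_2}$ and $W'=\langle D\rangle^{-m/2}W$. By Lemma \ref{window} and Plancherel's theorem,
\[
\|W'\|\asymp\hbar^{m/2}\|W\|,\qquad\big\||x-x_0|W'\big\|\lesssim\ell\|W'\|,\qquad\|QW'\|\lesssim\hbar\|W'\|.
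\]
Hence \eqref{cov} gives
\[
\mathbb E\Big|\int VW\dd x\Big|^2\ge(h(x_0)-C\ell)\|W'\|^2\gtrsim r\hbar^{m-3}w .
\]
By \eqref{exps}, the real or the imaginary part of $\int nW\dd x$ is therefore a Gaussian variable with standard deviation $\gtrsim\hbar^{s+\alpha/8+(\gamma+\delta)/2}$. Whatever its mean,
\[
\mathbb P\Big(\Big|\int nW\dd x\Big|<\hbar^{s+\alpha/2}\Big)\lesssim\hbar^{3\alpha/8-(\gamma+\delta)/2}.
\]
The triples $(x,\theta,\theta')$ with $h(x)\ge r/4$ and $|\theta-\theta'|\le1/2$ have a $w^{1/2}$-net of $O(w^{-7/2})$ points. A union bound gives the exponent $3\alpha/8-4\delta-\gamma/2\ge\alpha/9$.
\end{proof}

The strength is recovered from the realization by a local quadratic variation. Fix a real radial $\chi\in C_0^\infty(\R^3\setminus0)$ with $\int\chi^2=(2\pi)^3$, and $0\le\phi\in C_0^\infty(B_1)$ with $\int\phi=1$. Put
\[
\phi_\lambda=\lambda^{3/2}\phi(\lambda^{1/2}\,\cdot),\qquad\mathcal Q_\lambda(n)=\lambda^{-3}\,\phi_\lambda*\big(\chi(D/\lambda)\langle D\rangle^{m/2}n\big)^2 .
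\]

\begin{Le}\label{qv}
We have $\mathbb E\|\mathcal Q_\lambda(n)-h\|^2_{L^2(B_R)}\lesssim\lambda^{-1}$. For $n_1,n_2\in\mathcal M$,
\[
\|\mathcal Q_\lambda(n_1)-\mathcal Q_\lambda(n_2)\|_{L^\infty}\lesssim\lambda^m\|n_1-n_2\|_{L^\infty}.
\]
\end{Le}

\begin{proof}
The operator $\chi(D/\lambda)\langle D\rangle^{m/2}$ has norm $O(\lambda^{m/2})$ on $L^\infty$, which gives the second bound. It maps $\mu$ to $O(\lambda^{-\infty})$, so for the first bound we may replace $n$ by $V$.

Let $k_y$ be the kernel of $\chi(D/\lambda)$ centered at $y$, so that $\|k_y\|^2=\lambda^3$. By \eqref{cov}, the field $\chi(D/\lambda)\langle D\rangle^{m/2}V$ has covariance $\mathcal K(y,y')=\langle(h+Q)k_y,k_{y'}\rangle$. It satisfies
\[
\mathcal K(y,y)=\lambda^3\big(h(y)+O(\lambda^{-1})\big),\qquad\int\mathcal K(y,y')^2\dd y'=\|\chi(D/\lambda)(h+Q)k_y\|^2\lesssim\lambda^3 .
\]
Thus $\mathbb E\,\mathcal Q_\lambda(V)(x)=h(x)+O(\lambda^{-1/2})$. By Isserlis' theorem, the variance equals
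\[
2\lambda^{-6}\iint\phi_\lambda(x-y)\phi_\lambda(x-y')\mathcal K(y,y')^2\dd y\dd y'\lesssim\lambda^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorems}
We begin with Theorem \ref{main}. On $A_M$ both media belong to $\mathcal M$, after $M$ is enlarged in terms of $\mu_j$ and $\sigma_j$. Let $\lambda_0\ge1$ be the smallest power of two such that, for all powers of two $\lambda\ge\lambda_0$ and $j=1,2$, the medium $n_j$ is $\lambda$-rough on $\{h_j\ge r/4\}$ and
\[
\|\mathcal Q_\lambda(n_j)-h_j\|_{L^2(B_R)}\le\lambda^{-1/4}.
\]
Lemmas \ref{rough} and \ref{qv} and Chebyshev's inequality give
\begin{equation}\label{tail}
\mathbb P(\lambda_0>t)\lesssim t^{-\alpha/9}.
\end{equation}

Take $S_j=\{|\sigma_j|\ge r^{1/2}\}$. For large $\lambda$, its $r$-neighbourhood lies in $\{h_j\ge r/4\}$. So (i) holds for large powers of two $\lambda\ge\lambda_0$.

To verify (ii), let $\dist(x,S_1)\ge r_*$ and $\dist(y,S_2)\ge r_*$. Then $|\sigma_1|\le r_*^3$ on the ball of radius $r_*$ about $x$. Taylor's formula gives
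\begin{equation}\label{flat}
|\sigma_1(x)|+|\nabla\sigma_1(x)|+|\nabla^2\sigma_1(x)|\lesssim r_*,
\end{equation}
and the same holds for $\sigma_2$ at $y$. Hence $|\nabla^2V_1(x)|+|\nabla^2V_2(y)|\lesssim r_*$. If $x$ or $y$ lies outside $\Sigma$, then $|\nabla^2\mu_1(x)-\nabla^2\mu_2(y)|\lesssim|x-y|$. If $x\in\Sigma$, then $|\sigma_2(x)|\gtrsim1$ while $|\sigma_2(y)|\lesssim r_*$. So $|x-y|\gtrsim1$, and the same inequality is trivial. Thus (ii) holds, after a further enlargement of $M$.

Now put
\[
\vartheta=\varepsilon+K^{-1},\qquad b=\frac{\alpha\gamma}{24(m+1)(s+6)},\qquad\beta=\frac{\alpha b}{20}\le\frac\gamma7 .
\]
Suppose that $0<\lambda_0\vartheta^b\le c$, where $c$ is a small deterministic constant. Let $\lambda$ be the largest power of two with $\lambda^{s+6}\vartheta\le1$. Then $\lambda\ge\lambda_0$ is large and (iii) holds. Proposition \ref{det} gives
\[
\|n_1-n_2\|_{C^1}\lesssim\lambda^{-\alpha\gamma/6}\lesssim\vartheta^{4(m+1)b}.
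\]
Choose a power of two $\Lambda\asymp\vartheta^{-4b}$, so that $\Lambda\ge\lambda_0$. By Lemma \ref{qv},
\[
\|h_1-h_2\|_{L^2}\lesssim\Lambda^{-1/4}+\Lambda^m\|n_1-n_2\|_{L^\infty}\lesssim\vartheta^b .
\]
If $\vartheta=0$, the same argument with $\lambda,\Lambda\to\infty$ shows that both differences vanish. If $\lambda_0\vartheta^b>c$, we use that both differences are bounded. In all cases,
\[
\|n_1-n_2\|_{C^1}+\|h_1-h_2\|_{L^2}\lesssim\min\{1,\lambda_0\vartheta^b\}\le\lambda_0^{\alpha/20}\vartheta^\beta .
\]
By \eqref{tail}, $\lambda_0^{\alpha/20}$ has a finite second moment. This proves Theorem \ref{main}.

For Theorem \ref{main2}, we define $\lambda_0$ from $n_1$ alone, and we take $S_1=\{|\sigma|\ge r^{1/2}\}$ and $S_2=\emptyset$. Only (ii) needs a new proof. Let $\dist(x,S_1)\ge r_*$, and let $y$ be arbitrary. If $y\in\Sigma$, then $|x-y|\gtrsim1$ and (ii) is trivial. If $y\notin\Sigma$, then $n_2=\mu+\sigma\widetilde G$ near $y$. By \eqref{flat} and the smoothness of $\sigma$, we have $|\nabla^2(\sigma\widetilde G)(y)|\lesssim r_*+|x-y|$, and (ii) follows. The rest of the argument is unchanged, and its constants do not depend on $n_2$. \qed

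\subsection{Instability for deterministic media}
We prove Proposition \ref{instab}. Take a unit vector $e\perp\theta_0$ and a small real $\chi\in C_0^\infty(B_R)$ with $\chi(0)\ne0$. Put
\[
q=N^{-s}\chi(x)\cos(Ne\cdot x),\qquad n_\pm=1\pm q .
\]
The bounds on $n_\pm$ are clear. It suffices to show that, for every $p$, the far-field patterns differ by $O(k^3N^{-p})$ when $\theta,\theta'\in\Gamma_k$.

\textbf{Case 1:} $1\le k\le N^{1/2}$. The Born series converges in $L^\infty(B_R)$ with ratio $O(k^2N^{-s})=O(N^{-1})$. Hence finitely many terms determine it up to $O(N^{-p})$. The terms of even order in $q$ cancel in the difference. In a term of odd order, we expand the cosines into exponentials and translate all integration variables simultaneously along $e$. The Green's functions do not change. The phase varies at the rate $lN+k(\theta+\theta')\cdot e$ with $l$ odd, which has modulus at least $N/2$. Integration by parts shows that the term is $O(N^{-p})$.

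\textbf{Case 2:} $k\ge N^{1/2}$. For large $N$ we have $2n_\pm+x\cdot\nabla n_\pm\ge1$. Under this condition, an outgoing solution of $(\Delta+k^2n_\pm)v=f$ with $f$ supported in $B_R$ satisfies $\|v\|_{L^2(B_R)}\lesssim k^{-1}\|f\|$; see \cite{GPS}. In particular, the total field obeys $\|u\|_{L^2(B_R)}\lesssim k$.

Let $P=k^{-1}\theta_0\cdot D-\theta_0\cdot\theta$. It annihilates the incident wave, so $P^pu$ is outgoing for $p\ge1$, and
\[
(\Delta+k^2n_\pm)P^pu=\mp k^2[P^p,q]u .
\]
All derivatives of $q$ along $\theta_0$ are $O(N^{-s})$. Therefore, in $L^2(B_R)$,
\[
\|P^pu\|\lesssim\sum_{l=1}^pk^{1-l}N^{-s}\|P^{p-l}u\|\lesssim\sum_{l=1}^pN^{-l/2}\|P^{p-l}u\| .
\]
By induction, $\|P^pu\|_{L^2(B_R)}\lesssim kN^{-p/2}$. For $\theta,\theta'\in\Gamma_k$ we have $(\theta+\theta')\cdot\theta_0\ge1$. Integrating by parts in \eqref{ff}, we obtain
\[
|u_\pm^\infty(-\theta',\theta,k)|\lesssim k^2\|P^p(qu)\|\lesssim k^3N^{-p/2}.
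\]
Since $p$ is arbitrary, the proof is complete. \qed

\section{Conclusion}

One realization of a Gaussian refractive index, viewed from one direction through a shrinking aperture, determines that realization and its micro-correlation strength with H\"older stability. The result holds almost surely for positive indices and needs no assumption on the rays. It fails as a uniform statement for deterministic media.

Several questions remain. The exponent $\beta$ that we obtain is very small, and we do not know the optimal one. The condition $m>7$ is the one that makes the realizations twice differentiable, and rougher media would require a different ray theory. The proof uses a cone of positive aperture at each frequency, so it does not cover exact backscattering. Finally, in two dimensions the curvature gives only $\Delta\log n$, and the last step of Proposition \ref{det} would become an elliptic Cauchy problem, as observed in \cite{dH}.

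\end{document}
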